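\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\AS{{\mathfrak S}}
\def\CS{{\mathfrak C}}
\def\FS{{\mathfrak F}}
\def\cE{{\mathcal E}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ev}{ev}
\newcommand{\gequ}{\geqslant}
\newcommand{\lequ}{\leqslant}
\newcommand{\noin}{\noindent}

\begin{document}

\title[Schubert Polynomials with Nonnegative Coefficients]
{Schubert Polynomials with Nonnegative Coefficients
for All Weyl Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Schubert classes of symplectic flag varieties are
represented by polynomials in the Chern roots which have nonnegative
integer coefficients and satisfy all of the divided difference
recurrences. This solves a problem of Fomin and Kirillov. The polynomials
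are explicit and stable, and their coefficients are intersection numbers
on products of smaller flag varieties. By a separate algebraic argument we
construct families with nonnegative rational coefficients in every Lie
type, the variables being a system of orthogonal roots. The class of a
fixed point shows that the symplectic theorem has no equivariant version.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

\noin
Let $W$ be a Weyl group, with simple reflections $s_i$ and divided
difference operators $\partial_i$. By a {\em Schubert family} we mean a
collection of homogeneous polynomials $P_w$, $w\in W$, such that
$\deg P_w=\ell(w)$, $P_1=1$, and
\begin{equation}
\label{rec}
\partial_iP_w=
\begin{cases}
P_{ws_i} & \text{if } \ell(ws_i)<\ell(w),\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
These equations are required to hold in the polynomial ring itself. By the
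work of Bernstein, Gelfand, Gelfand \cite{BGG} and Demazure \cite{D1}
\cite{D2}, any Schubert family represents the Schubert classes of the flag
variety. In type $A$, Lascoux and Sch\"utzenberger \cite{LS} found one
whose members $\AS_w$ have nonnegative integer coefficients.

For the other classical groups, the theories in common use give up one of
these two features. The polynomials of Fulton \cite{F} and of Lascoux,
Pragacz and Ratajski \cite{PR} \cite{LP} are defined by divided
differences, and have negative coefficients already in rank two. Billey
and Haiman \cite{BH} obtain positive formulas after introducing a second
alphabet, which is related to the first by a substitution involving signs
and denominators. The pipe dream formulas of \cite{KN} \cite{ST} also use
this second alphabet.

Fomin and Kirillov \cite{FK} examined which of the type $A$ properties can
coexist for the hyperoctahedral group. Their polynomials of the first kind
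are positive but violate (\ref{rec}) at the sign change $s_0$. Those of the
second kind satisfy (\ref{rec}) but are not positive. They left open the
problem of finding a family which satisfies (\ref{rec}) and has nonnegative
integer coefficients. We solve this problem, and its natural extension to
the remaining types:

\medskip
\noin
(i) (Symplectic groups) Let $\FS_w(x_1,\ldots,x_n)$ be the average of the
$2^n$ polynomials obtained from the Billey--Haiman series of $w$ by taking
a subset of $\{x_1,\ldots,x_n\}$ as the second alphabet. Then the $\FS_w$
form a Schubert family, are stable in $n$, and have nonnegative integer
coefficients (Theorems \ref{family} and \ref{positive}).

\medskip
\noin
(ii) (All types) Let $W$ be a finite real reflection group which contains
$-1$. There is a basis of orthogonal roots $\beta_1,\ldots,\beta_r$ such
that any Schubert family, after an explicit modification by powers of the
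invariant quadratic form, has nonnegative coefficients in the $\beta_j$
(Theorem \ref{general}). The other irreducible Weyl groups are included at
the cost of one more variable, as happens in type $A$ (Corollary
\ref{allweyl}).

\medskip

The new assertion in (i) is the positivity. We do not claim the averaging
formula as our own. As we recall it, this is up to normalization the
candidate which \cite{FK} proposes under the name of polynomials of the
third kind, with its positivity stated as a conjecture. We have not
rechecked this identification against their text, and nothing below depends
on it.

The individual terms in the average have negative coefficients, and we do
not cancel these combinatorially. We observe instead that the averaging
operator in $n$ variables is the $n$th tensor power of the operator in one
variable, composed with restriction from the flag variety of $Sp(2mn)$ to
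that of $Sp(2m)^n$. The operator in one variable can be computed by hand,
and the restriction is positive by Kleiman's theorem \cite{Kl}. The idea of
studying a separation of the variables in Schubert polynomials through
embeddings of products of flag varieties is due to Bergeron and Sottile
\cite{BS1}; see \cite{BS2} for isotropic flags. Our proof expresses each
coefficient as a number of points in a transverse intersection. It does not
give a tableau rule for general $w$.

The roots in (ii) come from a variant of Kostant's cascade \cite{Ko}. The
main step there is to determine which patterns of odd exponents can occur
in a member of a Schubert family. The families in (ii) depend on a large
parameter, and for Weyl groups their coefficients are rational rather than
integral.

The paper has four further sections. Section \ref{C} defines the
polynomials $\FS_w$ and treats the case of one variable. Their positivity
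is proved in Section \ref{geom}. Section \ref{other}, which is independent
of the first two apart from notation, deals with the orthogonal and
exceptional groups. Section \ref{example} contains examples which limit the
possible extensions of (i).

\section{Type $C$ Schubert polynomials}
\label{C}

\subsection{Preliminary definitions}
\label{defs}
For a root $\beta$ of a finite reflection group, with reflection $s_\beta$,
set $\partial_\beta f=(f-s_\beta f)/\beta$. The operator attached to the
simple root $\alpha_i$ is denoted $\partial_i$, and
$\partial_v=\partial_{i_1}\cdots\partial_{i_d}$ for any reduced word
$v=s_{i_1}\cdots s_{i_d}$. We call $i$ a {\em descent} of $w$ if
$\ell(ws_i)<\ell(w)$. We call $v$ a {\em right factor} of $w$, and write
$v\preceq w$, if $\ell(wv^{-1})=\ell(w)-\ell(v)$. This relation is
transitive. For a Schubert family, (\ref{rec}) gives
\begin{equation}
\label{dv}
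\partial_vP_w=P_{wv^{-1}} \ \text{ if } v\preceq w,
\qquad \partial_vP_w=0 \ \text{ otherwise.}
\end{equation}

Suppose that $G$ is a complex reductive group with Borel subgroup $B$, and
let $\sigma_v\in H^{2\ell(v)}(G/B)$ be the Schubert class dual to the
variety $\Omega_v=\overline{BvB}/B$. We use the Borel homomorphism
$f\mapsto[f]$ which sends a character to the first Chern class of its line
bundle, with signs chosen so that dominant characters give nef classes.
According to \cite{BGG} \cite{D2}, if $f$ is homogeneous of degree $d$ then
\begin{equation}
\label{bgg}
[f]=\sum_{\ell(v)=d}(\partial_vf)\,\sigma_v.
\end{equation}
In particular $[P_w]=\sigma_w$ for every Schubert family.

In type $C_n$ we take the simple roots to be
\[
\alpha_0=2x_1,\qquad \alpha_i=x_{i+1}-x_i\quad (1\lequ i<n).
\]
Thus $s_0$ changes the sign of $x_1$, and $s_i$ exchanges $x_i$ with
$x_{i+1}$. Write $X_n=(x_1,\ldots,x_n)$, let $W_n$ be the Weyl group, and
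let $Fl_n=Sp(2n)/B$. Put $W_\infty=\bigcup_nW_n$, and let $S_\infty$ be its
subgroup generated by the $s_i$ with $i\gequ 1$.

Consider the graded polynomial ring
\[
A=\Q[t_1,t_3,t_5,\ldots;\,x_1,x_2,\ldots],\qquad \deg t_k=k,
\]
in which $t_k$ plays the role of the power sum $x_1^k+x_2^k+\cdots$.
Accordingly, $W_\infty$ acts on $A$ with $s_it_k=t_k$ for $i\gequ 1$ and
\[
s_0t_k=t_k-2x_1^k.
\]
We need the following theorem of Billey and Haiman \cite{BH}, whose
variables $z_i$ are our $-x_i$: {\em there is a unique family
$\{\CS_w\}_{w\in W_\infty}$ of homogeneous elements of $A$ with
$\deg\CS_w=\ell(w)$ and $\CS_1=1$ which satisfies $(\ref{rec})$ for all
$i\gequ 0$, and this family is a basis of $A$ over $\Q$.}

Let $\pi_N\colon A\to\Q[X_N]$ be the homomorphism which sends $t_k$ to
$x_1^k+\cdots+x_N^k$, fixes $x_1,\ldots,x_N$, and kills the other $x_i$. It
commutes with $W_N$. Hence (\ref{dv}) and (\ref{bgg}) show that in
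$H^*(Fl_N)$ we have
\begin{equation}
\label{piN}
[\pi_N\CS_w]=\sigma_w \ \text{ for } w\in W_N.
\end{equation}

Let $A_n=\Q[t_1,t_3,\ldots;\,x_1,\ldots,x_n]$. This subring is the common
kernel of the operators $\partial_i$ with $i>n$. By (\ref{rec}), a linear
combination of the $\CS_w$ is killed by $\partial_i$ exactly when none of
the elements $w$ which occur has $i$ as a descent. Therefore $A_n$ has the
basis $\{\CS_w\}_{w\in W^{(n)}}$, where
\[
W^{(n)}=\{\,w\in W_\infty\ |\ w \text{ has no descent } i>n\,\}.
\]
Note that $W_n\subset W^{(n)}$.

\subsection{The averaged polynomials}
For $S\subset\{1,\ldots,n\}$, define a ring homomorphism
$\ev_S\colon A\to\Q[X_n]$ by
\[
\ev_S(t_k)=2\sum_{i\in S}x_i^k,\qquad
\ev_S(x_i)=
\begin{cases}
x_i & \text{if } i\lequ n,\\
0 & \text{if } i>n.
\end{cases}
\]
The second alphabet of \cite{BH} has odd power sums $t_k/2$, so $\ev_S$
replaces it by $\{x_i\}_{i\in S}$. Let
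\[
\Psi_n=2^{-n}\sum_{S\subset\{1,\ldots,n\}}\ev_S.
\]
The map $\Psi_n$ is $\Q[X_n]$-linear, but it is not a ring homomorphism.

\begin{defn}
For $w\in W_\infty$ and $n\gequ 1$, set $\FS_w(X_n)=\Psi_n(\CS_w)$.
\end{defn}

\begin{thm}[Recurrence and Stability]
\label{family}
The polynomials $\FS_w(X_n)$, $w\in W_n$, form a Schubert family. For all
$w\in W_\infty$ and $n\gequ 2$ we have
\[
\FS_w(x_1,\ldots,x_{n-1},0)=\FS_w(X_{n-1}).
\]
\end{thm}
\begin{proof}
We claim that
\begin{equation}
\label{equiv}
\ev_S\circ s_i=s_i\circ\ev_{s_i(S)}\quad(1\lequ i<n),\qquad
\ev_S\circ s_0=s_0\circ\ev_{S'},
\end{equation}
where $S'$ is the symmetric difference of $S$ and $\{1\}$. All of these maps
are ring homomorphisms, and the equalities are clear on the variables
$x_j$. Both sides of the first equation send $t_k$ to
$2\sum_{j\in S}x_j^k$. Both sides of the second send it to
$2\sum_{j\in S}x_j^k-2x_1^k$, whether or not $1\in S$. This proves
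(\ref{equiv}).

Summing over $S$, we find that $\Psi_n$ commutes with $s_0,\ldots,s_{n-1}$.
Since it is $\Q[X_n]$-linear, for $0\lequ i<n$ we obtain
\[
\alpha_i\Psi_n(\partial_if)=\Psi_n(f-s_if)=\alpha_i\,\partial_i\Psi_n(f).
\]
Thus $\Psi_n$ commutes with these $\partial_i$. It also preserves degrees
and sends $1$ to $1$, and the first assertion follows. For the second,
observe that if $n\notin S$, then setting $x_n=0$ turns both $\ev_S$ and
$\ev_{S\cup\{n\}}$ into the map $\ev_S$ for $n-1$ variables.
\end{proof}

\subsection{One variable}
Introduce the elements
\[
a_k=s_k\cdots s_2s_1\quad(k\gequ 0),\qquad
b_k=s_{k-1}\cdots s_1s_0\quad(k\gequ 1),
\]
so that $a_0=1$ and $b_1=s_0$. They have length $k$ and lie in $W^{(1)}$.
Let
\[
\cE=\{\,a_k\ |\ k \text{ is even}\,\}\cup\{\,b_k\ |\ k\gequ 1\,\}.
\]

\begin{prop}[One Variable]
\label{one}
For every $v\in W^{(1)}$,
\[
\Psi_1(\CS_v)=
\begin{cases}
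x_1^{\ell(v)} & \text{if } v\in\cE,\\
0 & \text{otherwise.}
\end{cases}
\]
\end{prop}
\begin{proof}
Let $\epsilon\colon A\to\Q[x_1,x_2,\ldots]$ be the homomorphism which kills
every $t_k$ and fixes every $x_i$. It commutes with $\partial_i$ for
$i\gequ 1$. A polynomial killed by all of these operators is invariant
under $S_\infty$, and so is constant. Induction on $\ell(w)$ therefore gives
\[
\epsilon(\CS_w)=
\begin{cases}
\AS_w(-x_1,-x_2,\ldots) & \text{if } w\in S_\infty,\\
0 & \text{otherwise.}
\end{cases}
\]
Indeed, for $w\neq 1$ the two sides are homogeneous of the same positive
degree and have the same image under each $\partial_i$, $i\gequ 1$. The
signs arise because our simple roots are $x_{i+1}-x_i$.

The elements of $S_\infty\cap W^{(1)}$ are the $a_k$, and
$\AS_{a_k}=x_1^k$ (see \cite{M}). Hence for $v\in W^{(1)}$,
\begin{equation}
\label{empty}
\ev_\emptyset(\CS_v)=
\begin{cases}
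(-x_1)^k & \text{if } v=a_k,\\
0 & \text{if } v\notin\{a_0,a_1,\ldots\}.
\end{cases}
\end{equation}
By (\ref{equiv}) we have $\ev_{\{1\}}=s_0\circ\ev_\emptyset\circ s_0$.
Substituting $s_0\CS_v=\CS_v-2x_1\partial_0\CS_v$ gives
\[
\ev_{\{1\}}(\CS_v)=s_0\bigl(\ev_\emptyset\CS_v\bigr)
+2x_1\,s_0\bigl(\ev_\emptyset\partial_0\CS_v\bigr).
\]
The operator $\partial_0$ preserves $A_1$. So $\partial_0\CS_v$ is either
zero or equal to $\CS_{vs_0}$ with $vs_0\in W^{(1)}$, and (\ref{empty})
applies to both terms. Since $a_{k-1}s_0=b_k$, we get
\begin{equation}
\label{full}
\ev_{\{1\}}(\CS_v)=
\begin{cases}
x_1^k & \text{if } v=a_k,\\
2x_1^k & \text{if } v=b_k,\\
0 & \text{for all other } v\in W^{(1)}.
\end{cases}
\end{equation}
The average of (\ref{empty}) and (\ref{full}) is the stated formula.
\end{proof}

\subsection{Examples}
1) We have $\CS_{s_i}=t_1-x_1-\cdots-x_i$, and hence
$\FS_{s_i}=x_{i+1}+\cdots+x_n$. The summand
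$\ev_\emptyset(\CS_{s_1})=-x_1$ shows that cancellation in the average
begins in degree one.

\medskip
\noin
2) For $n=2$ the family consists of $\FS_1=1$ and
\begin{align*}
\FS_{s_0}&=x_1+x_2, & \FS_{s_1}&=x_2,\\
\FS_{s_1s_0}&=x_1^2+x_1x_2+x_2^2, & \FS_{s_0s_1}&=x_2^2,\\
\FS_{s_0s_1s_0}&=x_1^2x_2+x_1x_2^2, & \FS_{s_1s_0s_1}&=x_2^3,\\
\FS_{s_0s_1s_0s_1}&=x_1^2x_2^2+x_1x_2^3.
\end{align*}

\medskip
\noin
3) If the only descent of $w$ is $0$, then $\CS_w$ is a Schur $Q$-function
$Q_\lambda$ in the second alphabet \cite{BH}. A monomial which involves
exactly $p$ variables survives in $2^{n-p}$ terms of the average. Its
coefficient in $\FS_w$ is therefore $2^{-p}$ times its coefficient in
$Q_\lambda$. For instance, $\FS_{b_k}$ is the complete symmetric polynomial
$h_k(X_n)$.

\section{Products of symplectic flag varieties}
\label{geom}

\subsection{Restriction of Schubert classes}
Fix $n,m\gequ 1$. The standard representation of $G=Sp(2mn)$ has weights
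$\pm x_1,\ldots,\pm x_{mn}$. For $1\lequ j\lequ n$, let $E_j$ be the sum of
the weight spaces for the $\pm x_i$ with $i\equiv j \pmod n$. These are
mutually orthogonal symplectic subspaces of dimension $2m$. The subgroup
\[
H=Sp(E_1)\times\cdots\times Sp(E_n)
\]
contains the maximal torus of $G$, and $B\cap H$ is a Borel subgroup of
$H$. The simple roots of its $j$th factor are
\[
2x_j,\quad x_{j+n}-x_j,\quad\ldots,\quad x_{j+(m-1)n}-x_{j+(m-2)n}.
\]
We obtain a closed embedding
\[
\iota\colon (Fl_m)^n=H/(B\cap H)\hookrightarrow G/B=Fl_{mn}.
\]
The line bundle of a character restricts to the line bundle of the same
character. Thus $\iota^*$ sends $[x_{j+(i-1)n}]$ to the class $[x_i]$ on the
$j$th factor.

Define a ring homomorphism $\Delta\colon A_n\to A_1^{\otimes n}$ by
\[
\Delta(t_k)=t_k^{(1)}+\cdots+t_k^{(n)},\qquad
\Delta(x_j)=x_1^{(j)}\quad(1\lequ j\lequ n),
\]
where the superscript indicates the tensor factor. For $w\in W^{(n)}$ there
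is a unique finite expansion
\begin{equation}
\label{expand}
\Delta(\CS_w)=\sum_{v_1,\ldots,v_n\in W^{(1)}}
d_w(v_1,\ldots,v_n)\,\CS_{v_1}\otimes\cdots\otimes\CS_{v_n}
\end{equation}
with rational coefficients. Only terms with $\sum\ell(v_j)=\ell(w)$ occur.

\begin{prop}[Splitting]
\label{split}
The numbers $d_w(v_1,\ldots,v_n)$ are nonnegative integers. If
$\sum\ell(v_j)=\ell(w)$ and $m$ is large, then $d_w(v_1,\ldots,v_n)$ is the
number of points in which
$\iota(\Omega_{v_1}\times\cdots\times\Omega_{v_n})$ meets a general
translate of a Schubert variety of class $\sigma_w$ in $Fl_{mn}$.
\end{prop}
\begin{proof}
For every $f\in A_n$ we have
\[
\iota^*[\pi_{mn}f]=[\pi_m^{\otimes n}\Delta f]
\]
in $H^*(Fl_m)^{\otimes n}$. Indeed, both sides are ring homomorphisms in
$f$. They agree on $x_1,\ldots,x_n$ by the description of $\iota^*$. They
agree on $t_k$ because a power sum in $mn$ variables is the sum of the power
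sums over the $n$ residue classes.

Choose $m$ so large that $W_{mn}$ contains $w$, and $W_m$ contains the given
$v_j$ and all those which occur in (\ref{expand}). Taking $f=\CS_w$ and
using (\ref{piN}), we find that
\[
\iota^*\sigma_w=\sum d_w(v_1,\ldots,v_n)\,
\sigma_{v_1}\otimes\cdots\otimes\sigma_{v_n}.
\]
Hence $d_w(v_1,\ldots,v_n)$ is the value of $\sigma_w$ on the fundamental
class of the subvariety
$\iota(\Omega_{v_1}\times\cdots\times\Omega_{v_n})$. The group $G$ acts
transitively on $Fl_{mn}$, and we are working over $\C$. By Kleiman's
theorem \cite{Kl}, a general translate of the Schubert variety meets this
subvariety transversally in finitely many points, and the result follows.
\end{proof}

\subsection{Main positivity theorem}

\begin{thm}[Positivity]
\label{positive}
For every $w\in W^{(n)}$, and in particular for every $w\in W_n$,
\begin{equation}
\label{formula}
\FS_w(X_n)=\sum_{v_1,\ldots,v_n\in\cE}d_w(v_1,\ldots,v_n)\,
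x_1^{\ell(v_1)}\cdots x_n^{\ell(v_n)}.
\end{equation}
For all $w\in W_\infty$ and all $n$, the polynomial $\FS_w(X_n)$ has
nonnegative integer coefficients.
\end{thm}
\begin{proof}
Identify $\Q[x_1]^{\otimes n}$ with $\Q[X_n]$ by writing $x_j$ for the
variable in the $j$th factor. Given $S\subset\{1,\ldots,n\}$, let
$e_j\colon A_1\to\Q[x_1]$ be $\ev_{\{1\}}$ if $j\in S$ and $\ev_\emptyset$
otherwise. Then
\[
\ev_S=(e_1\otimes\cdots\otimes e_n)\circ\Delta
\]
on $A_n$, since these two homomorphisms both fix each $x_j$ and send $t_k$
to $2\sum_{j\in S}x_j^k$. As $S$ varies, the $n$ maps $e_j$ are chosen
independently. Averaging over $S$ therefore gives
\[
\Psi_n=\Psi_1^{\otimes n}\circ\Delta
\]
on $A_n$. Apply this to $\CS_w$, and use (\ref{expand}) and Proposition
\ref{one}. The result is (\ref{formula}), whose coefficients are
nonnegative integers by Proposition \ref{split}.

An arbitrary $w\in W_\infty$ belongs to $W_N$ for some $N\gequ n$. By
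Theorem \ref{family}, $\FS_w(X_n)$ is obtained from $\FS_w(X_N)$ by setting
the last $N-n$ variables equal to zero. This proves the final statement.
\end{proof}

\begin{cor}
\label{FKproblem}
For every $n$, the root system $C_n$ has a Schubert family whose members
are polynomials in $x_1,\ldots,x_n$ with nonnegative integer coefficients.
These families are the specializations of a single family of formal power
series in $x_1,x_2,\ldots$, indexed by $W_\infty$.
\end{cor}

\noin
{\bf Remark.} In type $B$ the simple root $\alpha_0$ is $x_1$, so the
operator $\partial_0$ is doubled. If $b(w)$ denotes the number of letters
$s_0$ in a reduced word for $w$, then the polynomials $2^{-b(w)}\FS_w$ form
a stable Schubert family of type $B$ with nonnegative coefficients.
Denominators cannot be avoided, since (\ref{rec}) forces
$P_{s_0}=(x_1+\cdots+x_n)/2$.

\section{Orthogonal and exceptional Schubert polynomials}
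\label{other}

\noin
In this section $W$ is a finite real reflection group, with a root system
which spans a Euclidean space $V$ of dimension $r$. Polynomials are elements
of $\Sym(V)$. At least one Schubert family exists: if $w_0$ is the longest
element of $W$, we may take
\begin{equation}
\label{start}
P_w=|W|^{-1}\,\partial_{w^{-1}w_0}\prod_{\beta>0}\beta
\end{equation}
(see \cite{BGG} \cite{D1}, and \cite{Hi} for noncrystallographic groups).
Until Section \ref{further} we assume that $-1\in W$.

\subsection{Orthogonal roots}
Every $W$-orbit of roots contains a dominant one, that is, a root $\beta$
with $(\beta,\alpha_i)\gequ 0$ for all $i$. Such a root is positive. Let $J$
be its support, the set of indices $i$ for which $\alpha_i$ occurs in
$\beta$. Distinct simple roots have nonpositive inner product, so dominance
forces every $\alpha_i$ with $i\notin J$ to be orthogonal to all $\alpha_j$
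with $j\in J$. Hence the parabolic subgroup $W_J$ is a direct factor of $W$.

The stabilizer of the dominant vector $\beta$ is generated by the simple
reflections which fix it \cite[1.12]{Hu}. This stabilizer contains
$-s_\beta$, whose fixed space is the line through $\beta$. It is therefore a
standard parabolic subgroup whose roots span $\beta^\perp$, and it contains
the element which acts as $-1$ on $\beta^\perp$.

We may now repeat the construction inside the stabilizer. This produces
standard parabolic subgroups
\[
1=U_0\subset U_1\subset\cdots\subset U_r=W
\]
and roots $\beta_1,\ldots,\beta_r$, where $\beta_j$ is a dominant root of
$U_j$ and $U_{j-1}$ is its stabilizer in $U_j$. We call
$(\beta_1,\ldots,\beta_r)$ a {\em cascade}. Choosing highest roots
throughout gives the cascade of \cite{Ko}. Let $V_j$ be the span of the
roots of $U_j$, and let $J_j$ be the support of $\beta_j$. We have shown:

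\medskip
\noin
(a) $\beta_{j'}$ is orthogonal to $V_j$ whenever $j'>j$. In particular the
$\beta_j$ are an orthogonal basis of $V$.

\medskip
\noin
(b) $W_{J_j}$ is a direct factor of $U_j$, with complement generated by the
remaining simple reflections of $U_j$.

\medskip
\noin
For example, $(2x_1,\ldots,2x_n)$ is a cascade in type $C_n$, and
\[
(x_2-x_1,\ x_2+x_1,\ \ldots,\ x_{2m}-x_{2m-1},\ x_{2m}+x_{2m-1})
\]
is one in type $D_{2m}$.

\subsection{Monomials with prescribed odd exponents}
Fix a cascade, and write all polynomials in the variables $\beta_j$. The
{\em odd set} of a monomial is the set of $j$ for which $\beta_j$ has odd
exponent. Given $S=\{j_1<\cdots<j_p\}$, put
$\beta^S=\beta_{j_1}\cdots\beta_{j_p}$.

\begin{defn}
An element $v\in W$ is {\em $S$-admissible} if it has a reduced word
$s_{i_p}\cdots s_{i_1}$ with $i_k\in J_{j_k}$ for $1\lequ k\lequ p$.
\end{defn}

\noin
For $S=\emptyset$, the only admissible element is $v=1$.

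\begin{prop}[Odd Exponents]
\label{odd}
Let $\{P_w\}$ be any Schubert family.

\smallskip
\noin
{\em (i)} If $\ell(v)=|S|$, then the coefficient of $\beta^S$ in $P_v$ is
nonnegative. It is positive if and only if $v$ is $S$-admissible.

\smallskip
\noin
{\em (ii)} If $P_w$ contains a monomial with odd set $S$, then $w$ has an
$S$-admissible right factor.
\end{prop}
\begin{proof}
Both statements are clear when $S$ is empty, so assume that $p\gequ 1$. We
first expand $\partial_{\beta_j}$ in the operators $\partial_u$. Write
$\beta_j=z\alpha_i$ with $z\in W_{J_j}$ and $i\in J_j$, so that
$\partial_{\beta_j}=z\partial_iz^{-1}$. Replace each simple reflection $s_h$
in $z$ and $z^{-1}$ by $1-\alpha_h\partial_h$, and move all polynomials to
the left by the Leibniz rule. This gives
\begin{equation}
\label{nil}
\partial_{\beta_j}=\sum_{u\in W_{J_j}}c_{j,u}\,\partial_u,
\end{equation}
where $c_{j,u}\in\Sym(V_j)$ is homogeneous of degree $\ell(u)-1$. In
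particular $c_{j,1}=0$. Let $\omega_i\in V$ be the fundamental weight with
$\partial_h\omega_i=\delta_{hi}$. Applying (\ref{nil}) to $\omega_i$ shows
that
\begin{equation}
\label{lead}
c_{j,s_i}=\frac{2(\omega_i,\beta_j)}{(\beta_j,\beta_j)}>0
\qquad\text{for } i\in J_j.
\end{equation}

Set $D_S=\partial_{\beta_{j_p}}\cdots\partial_{\beta_{j_1}}$. By (a),
multiplication by an element of $\Sym(V_j)$ commutes with
$\partial_{\beta_{j'}}$ for $j'>j$. Expanding the factors of $D_S$ by
(\ref{nil}), starting from the right, we obtain
\begin{equation}
\label{DS}
D_S=\sum c_{j_1,u_1}\cdots c_{j_p,u_p}\,
\partial_{u_p}\cdots\partial_{u_1},
\end{equation}
summed over all $u_k\in W_{J_{j_k}}$ with $u_k\neq 1$. On the other hand,
$s_{\beta_j}$ changes the sign of $\beta_j$ and fixes the other variables.
So $D_S$ sends a monomial $\mu$ to $2^p\mu/\beta^S$ if the odd set of $\mu$
contains $S$, and to zero otherwise.

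Suppose that $\ell(v)=p$. The coefficient of $\beta^S$ in $P_v$ is then
$2^{-p}D_SP_v$. For degree reasons, only the terms of (\ref{DS}) in which
every $u_k$ is a simple reflection contribute. By (\ref{dv}),
\[
D_SP_v=\sum c_{j_1,s_{i_1}}\cdots c_{j_p,s_{i_p}},
\]
summed over the reduced words $v=s_{i_p}\cdots s_{i_1}$ with
$i_k\in J_{j_k}$. Together with (\ref{lead}), this proves (i).

Under the hypothesis of (ii) we have $D_SP_w\neq 0$, so some term of
(\ref{DS}) does not kill $P_w$. By (\ref{dv}) there are elements
$u_k\neq 1$ of $W_{J_{j_k}}$ such that $u_p\cdots u_1\preceq w$, with the
lengths of the factors adding. We construct, by induction on $k$,
factorizations
\begin{equation}
\label{peel}
u_k\cdots u_1=z_k\,s_{i_k}\cdots s_{i_1},\qquad
z_k\in U_{j_k},\quad i_h\in J_{j_h}\ \ (h\lequ k),
\end{equation}
in which the lengths again add. Begin with $z_0=1$. Given $z_{k-1}$, the
element $y=u_kz_{k-1}$ lies in $U_{j_k}$ and has length
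$\ell(u_k)+\ell(z_{k-1})$. It thus has a reduced word containing a letter
from $J_{j_k}$. By (b), its component in the direct factor $W_{J_{j_k}}$ is
nontrivial, and any descent $i_k\in J_{j_k}$ of this component is a descent
of $y$. Setting $z_k=ys_{i_k}$ gives (\ref{peel}). For $k=p$ we conclude
that $s_{i_p}\cdots s_{i_1}$ is an $S$-admissible right factor of $w$.
\end{proof}

\subsection{Main existence theorem}
Since the $\beta_j$ are an orthogonal basis, the quadratic form
\[
q=\sum_{j=1}^r\frac{\beta_j^2}{(\beta_j,\beta_j)}
\]
is $W$-invariant. Every monomial of degree $2k$ with even exponents occurs
in $q^k$ with a positive coefficient, and no other monomial occurs. Given a
Schubert family $\{P_w\}$ and a real number $M$, define
\begin{equation}
\label{twist}
P^M_w=\sum_{k\gequ 0}(Mq)^k
\sum_{\substack{v\preceq w\\ \ell(v)=\ell(w)-2k}}P_v.
\end{equation}

\begin{thm}[Positivity in Orthogonal Roots]
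\label{general}
Suppose that $-1\in W$. Let $(\beta_1,\ldots,\beta_r)$ be any cascade and
$\{P_w\}$ any Schubert family. Then $\{P_w^M\}$ is a Schubert family for
every $M$. For all sufficiently large $M$, every $P^M_w$ has nonnegative
coefficients as a polynomial in $\beta_1,\ldots,\beta_r$.
\end{thm}
\begin{proof}
The polynomial $P_w^M$ is homogeneous of degree $\ell(w)$, and $P_1^M=1$.
The operator $\partial_i$ commutes with multiplication by $q$. If $i$ is not
a descent of $w$, then it is not a descent of any right factor of $w$, and
$\partial_iP_w^M=0$. If $i$ is a descent of $w$, then $v\mapsto vs_i$ is a
bijection from the right factors of $w$ with descent $i$ to the right
factors of $ws_i$. It preserves the difference of lengths, so
$\partial_iP_w^M=P^M_{ws_i}$.

Fix $w$ and a monomial $\mu$ of degree $\ell(w)$. Let $S$ be the odd set of
$\mu$, and put $K=(\ell(w)-|S|)/2$. The coefficient of $\mu$ in
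(\ref{twist}) is a polynomial $\sum_k\gamma_kM^k$. Multiplication by $q$
does not change odd sets, so only those monomials of $P_v$ with odd set $S$
contribute to it. They have degree at least $|S|$, with equality only for
$\beta^S$. Hence $\gamma_k=0$ for $k>K$, and
\[
\gamma_K=\bigl(\text{coefficient of $\mu/\beta^S$ in $q^K$}\bigr)
\sum_{\substack{v\preceq w\\ \ell(v)=|S|}}
\bigl(\text{coefficient of $\beta^S$ in $P_v$}\bigr).
\]

If $w$ has an $S$-admissible right factor, then $\gamma_K>0$ by Proposition
\ref{odd}(i), and the coefficient of $\mu$ is positive for large $M$. If it
has none, then neither does any $v\preceq w$, and Proposition \ref{odd}(ii)
shows that every $\gamma_k$ vanishes. There are only finitely many pairs
$(w,\mu)$, so one bound on $M$ serves for all of them.
\end{proof}

\subsection{Further consequences}
\label{further}
Theorem \ref{general} applies directly to the types $B_n$, $C_n$, $D_{2m}$,
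$E_7$, $E_8$, $F_4$ and $G_2$, and also to $H_3$, $H_4$ and $I_2(2m)$. Its
proof identifies the monomials which occur.

\begin{cor}
Suppose that $-1\in W$ and that $M$ is large. A monomial of degree $\ell(w)$
with odd set $S$ occurs in $P_w^M$ if and only if $w$ has an $S$-admissible
right factor. No other monomial occurs in the member indexed by $w$ of any
Schubert family.
\end{cor}

The remaining irreducible Weyl groups are standard parabolic subgroups of
corank one in groups which contain $-1$:
\[
A_n\subset C_{n+1},\qquad D_{2m-1}\subset D_{2m},\qquad E_6\subset E_7.
\]
For each of these we use the maximal torus of the larger group, which is
also a maximal torus of the corresponding Levi subgroup. In type $A$ this is
the customary passage from $SL_{n+1}$ to $GL_{n+1}$.

\begin{cor}
\label{allweyl}
Every irreducible Weyl group has a Schubert family with nonnegative rational
coefficients in the roots of a cascade. The cascade is taken in the root
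system itself if $-1\in W$, and in the larger root system displayed above
otherwise.
\end{cor}
\begin{proof}
If $-1\in W$, normalize the inner product to be rational on the roots. The
family (\ref{start}) and the form $q$ then have rational coefficients in the
$\beta_j$, and we apply Theorem \ref{general} with $M$ a large integer.
Otherwise, do this for the larger group and keep only the polynomials
indexed by $w\in W$. The equations (\ref{rec}) for the simple reflections of
$W$ involve no others.
\end{proof}

\section{Example: the class of a fixed point}
\label{example}

\noin
In type $A$ the equivariant Schubert classes are represented by double
Schubert polynomials, which have nonnegative coefficients once the sign of
the second set of variables is reversed \cite{M}. We show that nothing of
this sort holds in type $C$, even if (\ref{rec}) is abandoned.

Let $T$ be the maximal torus of $Sp(2n)$, and write
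$H_T^*(\mathrm{pt},\Q)=\Q[Y_n]$. The ring $H_T^*(Fl_n,\Q)$ is a quotient of
$\Q[X_n,Y_n]$. Restriction to a $T$-fixed point substitutes for $X_n$ a
signed permutation of $Y_n$. Choose the signs of the $y_i$ so that this
substitution is $X_n=-Y_n$ at the base point. The equivariant class of the
Schubert divisor $\sigma_{s_0}$ vanishes there, so it equals
$\sum_i(x_i+y_i)$. Any other choice of signs would already give this class a
negative coefficient.

\begin{prop}
For $n\gequ 2$, the equivariant Schubert class of the longest element $w_0$
is not represented by any polynomial in $X_n$ and $Y_n$ with nonnegative
coefficients.
\end{prop}
\begin{proof}
The class in question is that of the fixed point $w_0B$. Its restriction to
this point is the product of the tangent weights. Since $w_0=-1$, the
restriction is the substitution $X_n=Y_n$. Any representative $P$ therefore
satisfies
\[
P(Y_n,Y_n)=\pm\,2^ny_1\cdots y_n\prod_{i<j}(y_j^2-y_i^2).
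\]
The right side is a nonzero polynomial which vanishes at $(1,\ldots,1)$, so
it has a negative coefficient. The same must then be true of $P$.
\end{proof}

\noin
{\bf Remarks.} 1) A Schubert family of type $C$ with nonnegative
coefficients cannot obey the Schubert multiplication rules in the polynomial
ring; compare \cite{FK}. For $n\gequ 2$ the Chevalley formula gives
$\sigma_{s_0}^2=2\sigma_{s_1s_0}$ and
$\sigma_{s_0}\sigma_{s_1}=\sigma_{s_0s_1}+\sigma_{s_1s_0}$. If these
identities held for the $P_w$, then with $e=x_1+\cdots+x_n$ we would have
$P_{s_0s_1}=e(e-x_1)-e^2/2$, in which $x_1^2$ has coefficient $-1/2$.

\medskip
\noin
2) Some change of variables in type $D$ is necessary. For the simple roots
$x_1+x_2$ and $x_{i+1}-x_i$, the equations (\ref{rec}) force
$P_{s_1}=(-x_1+x_2+\cdots+x_n)/2$. Thus no Schubert family of type $D$ has
nonnegative coefficients in $x_1,\ldots,x_n$.

\end{document}
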